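\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem*{thma}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\IG}{\mathrm{IG}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Quantum wedges and disks as matings of trees\\ with oblique reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

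\begin{abstract}
Let $\gamma\in(0,2)$ and $\kappa'=16/\gamma^2$. We prove mating of trees theorems for space-filling $\SLE_{\kappa'}(\rho)$ on Liouville quantum gravity surfaces with boundary, for the whole range $\rho\in(-2,\kappa'/2-2)$. The boundary length process is a Brownian motion in a cone of angle $\pi\gamma^2/4$ with oblique reflection. The reflection angle is $2\pi(\rho+2)/\kappa'$, the local time is quantum boundary length, and the process determines the curve-decorated surface. The theorems of Ang and Gwynne for the quantum disk and the $\gamma$-quantum wedge are the case $\rho=0$. Conversely, every driftless semimartingale reflected Brownian motion started at the vertex of a cone of angle less than $\pi$ encodes a quantum wedge.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Duplantier, Miller, and Sheffield \cite{DMS} showed that a $\gamma$-Liouville quantum gravity (LQG) surface explored by an independent space-filling $\SLE_{\kappa'}$ can be encoded by a planar Brownian motion. The two coordinates record the quantum lengths of the two sides of the explored region. Their theorem concerns the $\gamma$-quantum cone and the quantum wedge of weight $2-\gamma^2/2$. Ang and Gwynne \cite{AG} proved versions for the $\gamma$-quantum wedge and the quantum disk; the disk with $\gamma>\sqrt2$ had been treated in \cite{DMS,MS19}. There are now also versions for the disk of weight $\gamma^2/2$ \cite{AHS23}, for particular quantum triangles \cite{ASYZ}, and for the annulus \cite{DHTY}.

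The space-filling curve is built from the flow lines of a Gaussian free field (GFF). In the results above, the boundary data of this field make each boundary arc a branch of one of the two trees being mated. Miller and Sheffield \cite{IG4} constructed space-filling curves for a whole interval of boundary values, indexed by $\rho\in(-2,\kappa'/2-2)$. The boundary is a branch only for $\rho=0$ and $\rho=\kappa'/2-4$.

We give the encoding for every $\rho$. It is the obliquely reflected Brownian motion of Varadhan and Williams \cite{VW}, and the interval of admissible $\rho$ corresponds exactly to the interval $(0,\pi)$ of reflection angles.

The closest earlier work concerns a flow line drawn inside the wedge of weight $2-\gamma^2/2$. Gwynne, Holden, and Sun \cite{GHS} showed that the boundary distance from the tip of the curve to this flow line is a skew Brownian motion. Ang, Sun, and Yu \cite{ASY} computed its skewness and the normalization of its local time using Liouville conformal field theory. The case $\rho_L=0<\rho_R$ of Theorem~\ref{thm-wedge} is close to these results and could be extracted from them. To our knowledge, the theorems for general $\rho$ are new. Our proofs do not use the results of \cite{GHS} or the formulas of \cite{ASY}.

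\subsection{Main results}

Throughout, $\gamma\in(0,2)$ and
\[
\kappa=\gamma^2,\qquad \kappa'=\frac{16}{\gamma^2},\qquad \xi=\frac{\pi\gamma^2}4,\qquad \cC=\{z\in\mathbb C: 0\le\arg z\le\xi\}.
\]
\emph{Brownian motion} means a complex process whose real and imaginary parts are independent Brownian motions of variance $2\sin\xi$ per unit time. In place of $\rho$ we use
\begin{equation}\label{eq-w}
w=\frac{\gamma^2}4(\rho+2)\in(0,2),\qquad \varphi=\frac{\pi w}2\in(0,\pi).
\end{equation}
A chordal space-filling $\SLE_{\kappa'}(\rho_L;\rho_R)$ is called a \emph{curve of type $(w_L,w_R)$}. There is also a counterclockwise space-filling \emph{loop of type $w$}; see Section~\ref{sec-sle}. The ordinary curves have type $w_*:=\gamma^2/2$, for which $\varphi=\xi$. Curves are sampled independently of the surface and then parametrized by quantum area. On a beaded surface we concatenate independent curves in the beads.

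At time $t$, the interface between the explored and unexplored regions consists of a left curve and a right curve started from $\eta'(t)$. Let $X_t$ and $Y_t$ be their quantum lengths. If $\eta'$ is chordal, they end on the left and right boundary arcs, at quantum distances $\ell^L_t$ and $\ell^R_t$ from $\eta'(0)$. If $\eta'$ is a loop, the left curve ends at the root and the right curve ends at counterclockwise quantum distance $\ell_t$ from the root. The \emph{boundary length process} is
\[
Z_t=X_t+e^{i\xi}Y_t\in\cC .
\]
Initially it is defined at the times when $\eta'$ visits a countable dense set of points. Each theorem includes the assertion that it extends continuously. The process used in \cite{DMS} is $L=X-\ell^L$, $R=Y-\ell^R$.

\begin{thma}[\cite{DMS,AG}, with the covariance from \cite{GHMS,ARS}]\leavevmode
\begin{enumerate}
\item[(a)] For a wedge of weight $2-\gamma^2/2$ with a curve of type $(w_*,w_*)$, the process $L+e^{i\xi}R$ is a Brownian motion. For $s<t$, its increments on $[s,t]$ a.s.\ determine the curve-decorated quantum surface $\eta'([s,t])$.
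\item[(b)] For a unit boundary length quantum disk with a loop of type $w_*$, the process $X+e^{i\xi}(Y+1-\ell)$ is a Brownian excursion in $\cC$ from $e^{i\xi}$ to $0$. It a.s.\ determines the curve-decorated disk.
\end{enumerate}
\end{thma}

We first extend (b). Let $P^\varphi_x$ be the law of the reflected Brownian motion $x+B_t+e^{i\varphi}\ell_t$ in the upper half-plane, where $\ell$ increases only on the real axis. For $x>0$, let $\widehat P^\varphi_x$ be its law conditioned to leave $\cC$ through the vertex (Section~\ref{sec-rbm}). Sample $x$ from $x^{-4/\gamma^2}dx$, and take independent paths from $\widehat P^{\pi-\varphi}_x$ and $\widehat P^{\varphi}_x$. Follow the time reversal of the first path by the second. Condition the total local time to be at least $1$, and apply Brownian scaling to make it equal to $1$. We call the resulting path from $0$ to $0$ the \emph{$\varphi$-reflected cone excursion}.

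\begin{theorem}\label{thm-disk}
Let $w\in(0,2)$. For a unit boundary length quantum disk with a loop of type $w$, the process $Z$ is a $\varphi$-reflected cone excursion, and its local time is $\ell$. Moreover, $Z$ a.s.\ determines the curve-decorated quantum surface.
\end{theorem}

The surface does not depend on $w$. The area formula of \cite[Theorem 1.2]{AG} therefore gives the following.

\begin{corollary}
For every $\varphi\in(0,\pi)$, the duration of the $\varphi$-reflected cone excursion has density proportional to $t^{-1-4/\gamma^2}\exp(-1/(4t\sin\xi))$.
\end{corollary}

Next we extend (a). For $w_L,w_R\in(0,2)$, put
\begin{equation}\label{eq-W}
W=2+\frac{\gamma^2}2-w_L-w_R,\qquad \alpha=\frac{\varphi_L+\varphi_R-\pi}{\xi}=1-\frac{2W}{\gamma^2}.
\end{equation}

\begin{theorem}\label{thm-wedge}
Suppose $W>0$. For a quantum wedge of weight $W$ with a curve of type $(w_L,w_R)$, there is a Brownian motion $B$ such that
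\begin{equation}\label{eq-main}
Z_t=B_t+e^{i(\xi-\varphi_L)}\ell^L_t+e^{i\varphi_R}\ell^R_t,\qquad t\ge0 .
\end{equation}
Here $\ell^L$ increases only when $X=0$, and $\ell^R$ only when $Y=0$. Thus $Z$ is the semimartingale reflected Brownian motion in $\cC$ with these two unit reflection vectors, started at the vertex. Moreover, $Z$ a.s.\ determines the curve-decorated quantum surface.
\end{theorem}

The number $\alpha$ is the parameter of Varadhan and Williams. The condition $W>0$ reads $\alpha<1$, which is exactly the range in which the reflected process is a semimartingale \cite{Wil}. So Theorem~\ref{thm-wedge} accounts for every such process in a cone of angle less than $\pi$.

The wedge is thin exactly when $\alpha>0$, and its beads are then the excursions of $Z$ from the vertex. Consequently, for $\alpha\in(0,1)$, the joint law of the duration and the two local times under the excursion measure depends on the reflection angles only through their sum, up to a constant factor.

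\begin{corollary}\label{cor-half}
Consider a $\gamma$-quantum wedge (weight $2$) with a loop of type $w$ from $\infty$ to $\infty$, with $\eta'(0)=0$. Let $L_t$ be the change in the length of the left boundary relative to time $0$. Then $(L_t+e^{i\xi}Y_t)_{t\ge0}$ and $(L_{-t}+e^{i\xi}Y_{-t})_{t\ge0}$ are independent, with laws $P^\varphi_0$ and $P_0^{\pi-\varphi}$. Together they a.s.\ determine the curve-decorated quantum surface.
\end{corollary}

For $w=w_*$ this is \cite[Theorem 1.3]{AG}, by Pitman's $2M-X$ theorem.

Finally, let $\cM(W)$ be the infinite measure on two-pointed quantum disks of weight $W$. Let $\tau_u$ be the inverse of $\ell^R$, let $\zeta$ be the duration of the curve, and set
\begin{equation}\label{eq-Phi}
\Phi(z)=|z|^\alpha\sin(\varphi_R-\alpha\arg z).
\end{equation}

\begin{theorem}\label{thm-two}
Suppose $w_L+w_R<2$, and decorate a sample from $\cM(W)$ by a curve of type $(w_L,w_R)$. Then $Z$ is the process \eqref{eq-main} conditioned to return to the vertex. That is, there is $c\in(0,\infty)$ such that, for all $u>0$ and measurable $f\ge0$,
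\begin{equation}\label{eq-two}
\cM(W)\big[f(Z|_{[0,\tau_u]});\ \ell^R_\zeta>u\big]=c\,\E\big[f(Z|_{[0,\tau_u]})\,\Phi(Z_{\tau_u})\big],
\end{equation}
where $\E$ refers to \eqref{eq-main}. Moreover, $Z$ a.s.\ determines the curve-decorated quantum surface.
\end{theorem}

Time reversal turns type $(w_L,w_R)$ into type $(2-w_R,2-w_L)$. So Theorem~\ref{thm-two} also encodes each curve with $w_L+w_R>2$, on the disk of weight $\gamma^2-W$. Together, our theorems cover every type of curve and every type of loop. We leave one finite-volume case open: when $w_L+w_R=2$, we treat the wedge of weight $\gamma^2/2$ but not the two-pointed disk of that weight.

\subsection{Proof outlines and paper structure}

Section~\ref{sec-prelim} collects the results we use. In Section~\ref{sec-markov} we change the type of one side of a wedge, either by cutting off a wedge or by welding one on. This gives a Markov property at the times when the curve hits a typical boundary point.

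In Section~\ref{sec-wedge} we use this property twice. The first use shows that $Z$ is Brownian away from the boundary of $\cC$, and hence is reflected along some vector $v(w)$ when only one side is nonstandard. The second use combines two sides. We then find $v(w)$ from thin wedges. Its direction comes from comparing two scaling exponents, a device used in \cite{MSW} for stable processes. Its length comes from the left-right symmetry of the undecorated wedge.

Section~\ref{sec-disk} passes from wedges to disks by an exact change of measure, adapting the change of insertion method of \cite{AHS24}. This replaces the bottleneck limits of \cite{AG}. Section~\ref{sec-meas} shows that $Z$ determines the surface.

\section{Preliminaries}\label{sec-prelim}

\subsection{Quantum wedges and disks}

See \cite{DMS,AHS23} for the definitions. A wedge or disk is \emph{thick} if $W\ge\gamma^2/2$. A wedge with $W<\gamma^2/2$ is \emph{thin}: it is the chain of beads given by a Poisson point process of intensity $ds\otimes\cM(\gamma^2-W)$. A thin disk is such a chain stopped at a value of $s$ sampled from a multiple of Lebesgue measure. All these surfaces are invariant in law under left-right reflection.

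\begin{enumerate}
\item[(W1)] An independent $\SLE_\kappa(W_1-2;W_2-2)$ cuts a wedge of weight $W_1+W_2$ into independent wedges of weights $W_1$ and $W_2$. The wedge is recovered from them by conformal welding, which is unique because the interface is removable \cite[Theorems 1.2 and 1.4, Section 3.5]{DMS}.
\item[(W2)] The same curve cuts $\cM(W_1+W_2)$ into $c\int_0^\infty\cM(W_1;\cdot,x)\times\cM(W_2;x,\cdot)\,dx$, where $x$ is the length of the interface \cite[Theorem 2.2]{AHS23}. For $W<2+\gamma^2/2$, the length of either boundary arc under $\cM(W)$ has law $c\,x^{-2W/\gamma^2}dx$ \cite[Section 2]{AHS23}.
\item[(W3)] Adding a constant to the field multiplies lengths by some $r$ and areas by $r^2$. This preserves the law of a wedge, and it multiplies $\cM(W)$ by $r^{2W/\gamma^2-1}$.
\item[(W4)] The law of a wedge of weight $2$ is unchanged when its origin is moved by a fixed quantum length along the boundary \cite[Proposition 1.7]{She}.
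\item[(W5)] Under $\cM(2)$, the two marked points are independent samples from quantum boundary length. Conditioning the total length to be $1$ gives the unit boundary length quantum disk \cite{DMS,AHS23}.
\end{enumerate}

\subsection{Space-filling SLE}\label{sec-sle}

Let $\lambda'=\pi\gamma/4$. Let $h^\IG$ be a GFF on $\bH$ with boundary values $\lambda'(1+\rho_L)$ on $\R_-$ and $-\lambda'(1+\rho_R)$ on $\R_+$. Write $\eta^L_z$ and $\eta^R_z$ for its flow lines from $z$ with angles $\pi/2$ and $-\pi/2$. Their behavior on meeting the boundary or another flow line is determined by the height difference \cite[Theorem 1.7 and Section 4.3]{IG4}. We reflect $\eta^L_z$ off the boundary until it reaches $\R_-$ with its terminal height difference, and stop it there. We treat $\eta^R_z$ and $\R_+$ in the same way. For $x>0$, the line $\eta^L_x$ is simply stopped when it first hits $\R_-$.

The curve $\eta'$ of type $(w_L,w_R)$ is the continuous space-filling curve from $0$ to $\infty$ constructed in \cite[Theorem 1.16 and Section 4.3]{IG4}. It has the following structure.

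\begin{enumerate}
\item[(T)] The lines $\eta^L_z$ form a forest rooted on $\R_-$, and $\eta'$ is the contour of this forest. A fixed point $z$ is a.s.\ visited once, and the left boundary at that time is $\eta^L_z$. Afterwards $\eta'$ passes through the points of $\eta_z^L$ in order, and the part not yet passed remains part of the left boundary. The same holds on the right.
\end{enumerate}

The time reversal of $\eta'$ has type $(2-w_R,2-w_L)$ \cite[Theorem 1.19]{IG4}.

For the loop of type $w$ rooted at $\infty$, use the constant boundary value $-\lambda'(1+\rho)$. The lines $\eta^L_z$ then run to $\infty$ and form a single tree, and the loop is its contour. The lines $\eta^R_z$ are stopped on $\R$ as before. Reversing time and reflecting turns a loop of type $w$ into a loop of type $2-w$.

Let $\cW(w_L,w_R)$ denote the decorated wedge of Theorem~\ref{thm-wedge}. Put $\cF_w=\cW(w_*,w)$, which has weight $2-w$. In Sections~\ref{sec-prelim}--\ref{sec-disk}, decorations include the field $h^\IG$. Define
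\[
w(\theta)=1+\frac{\gamma^2}4-\frac\theta\pi\Big(2-\frac{\gamma^2}2\Big).
\]
This decreases from $2$ to $w_*$ as $\theta$ goes from $-\pi/2$ to $\pi/2$.

\begin{lemma}\label{lem-cut}
In (a) and (b), assume $W>0$.
\begin{enumerate}
\item[(a)] Let $w_L=w(\theta)>w_*$. The part of $\cF_{w_R}$ to the right of the flow line of angle $\theta$ from $0$ is a copy of $\cW(w_L,w_R)$.
\item[(b)] Let $w_L<w_*$. The flow line of angle $\pi/2$ from $0$ cuts $\cW(w_L,w_R)$ into a thin wedge $\cG$ of weight $w_*-w_L$ on the left and an independent copy of $\cF_{w_R}$ on the right.
\item[(c)] In the setting of Corollary~\ref{cor-half}, the surfaces explored before and after time $0$ are independent. The second is $\cF_w$. The first, after time reversal and reflection, is $\cF_{2-w}$.
\end{enumerate}
In each case, the curve of a piece is obtained by deleting the time spent outside that piece.
\end{lemma}

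\begin{proof}
By \cite[Theorem 1.1]{IG1}, the flow line of angle $\theta$ from $0$ in a field of type $(w_L,w_R)$ is an $\SLE_\kappa(W_1-2;W_2-2)$ with
\[
W_1=w(\theta)-w_L,\qquad W_2=2+\frac{\gamma^2}2-w(\theta)-w_R .
\]
Given this line, the fields on its two sides are independent, and the boundary data on the right are of type $(w(\theta),w_R)$. In (c), the line $\eta^L_0$ is an $\SLE_\kappa(w-2;-w)$. The claims about the surfaces now follow from (W1).

Let $z$ lie to the right of the cut. Since $\theta\in(-\pi/2,\pi/2]$, the interaction rules \cite[Theorem 1.7]{IG4} show that $\eta^R_z$ never crosses the cut. They also show that $\eta^L_z$ crosses it or merges with it exactly when it arrives with the terminal height difference for the restricted field. So the two forests of the restricted field are the restrictions of the original forests, and the contour orders agree. The statement about negative times in (c) follows by reversal.
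\end{proof}

\begin{lemma}\label{lem-avoid}
For the loop of type $w$ and fixed $z\in\bH$, the endpoint $b$ of $\eta^R_z$ a.s.\ does not lie on $\eta^L_z$.
\end{lemma}

\begin{proof}
Given $\eta^R_z$, the line $\eta^L_z$ is an $\SLE_\kappa(\underline\rho)$ in each complementary component that it enters \cite[Theorem 1.11]{IG4}. Consider the two arcs adjacent to a prime end at $b$. The cumulative weight is at least $-\kappa/2$ on the arc of $\eta^R_z$. On the real arc it is at least $w-2$ or $-w$, according to the side. All these numbers exceed $-2$. A boundary point with such weights on its two sides is a.s.\ not hit, by \cite[Theorem 1.8]{MW} and local absolute continuity.
\end{proof}

\subsection{Reflected Brownian motion}\label{sec-rbm}

Let $v_R$ and $v_L$ be vectors with arguments $\varphi_R$ and $\xi-\varphi_L$, where $\varphi_L,\varphi_R\in(0,\pi)$. Put $\alpha=(\varphi_L+\varphi_R-\pi)/\xi$. Consider
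\begin{equation}\label{eq-sk}
Z=Z_0+B+v_L\ell^L+v_R\ell^R\in\cC,
\end{equation}
where $\ell^R$ increases only on $\{\arg z=0\}$ and $\ell^L$ only on $\{\arg z=\xi\}$. Until it hits the vertex, the solution is obtained by alternating between two half-plane reflections. It hits the vertex if and only if $\alpha>0$ \cite{VW}. For $\alpha<1$ and any starting point, there is a solution for all time. It is unique in law and strong Markov, and this remains true if $B$ has a constant drift \cite{TW}.

The function $\Phi$ of \eqref{eq-Phi} equals $-\Im(e^{-i\varphi_R}z^\alpha)$. It is harmonic and comparable to $|z|^\alpha$ on $\cC$. Its derivative along the reflection vector vanishes on each side. Hence $\Phi(Z)$ is a local martingale away from the vertex. For $\alpha<0$, the process conditioned to reach the vertex is the Doob transform by $\Phi$.

Similarly, let $\mu=(\pi-\varphi)/\xi$. The function $|z|^{-\mu}\sin(\mu(\xi-\arg z))$ is positive and harmonic for $P^\varphi$ killed on $\{\arg z=\xi\}$. We define $\widehat P^\varphi_x$ as the corresponding Doob transform. Let $\tau_u$ be the inverse local time, and let $E_u$ be the event that the path avoids $\{\arg z=\xi\}$ up to time $\tau_u$. Then, for the path stopped at $\tau_u$,
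\begin{equation}\label{eq-doob}
\mathbf 1_{\{\ell_\zeta>u\}}\,d\widehat P^\varphi_x=\mathbf 1_{E_u}\,(Z_{\tau_u}/x)^{-\mu}\,dP^\varphi_x .
\end{equation}

Both Doob transforms end at the vertex. Both visit the real axis at times arbitrarily close to the end, because each pole is weaker than the pole of the Martin kernel for the process that is also killed on the real axis. Their laws are therefore determined by \eqref{eq-two} and \eqref{eq-doob}.

\section{Exploring a wedge up to a boundary point}\label{sec-markov}

In this section we identify the unexplored surface when the curve hits a typical boundary point. Let $x_u$ be the point of the right boundary at quantum distance $u$ from the origin, and let $\tau_u=\tau^R_u$ be the time at which it is visited. Define $\tau^L_u$ symmetrically. The \emph{past} and \emph{future} at time $t$ are the decorated quantum surfaces $\eta'([0,t])$ and $\eta'([t,\infty))$.

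\begin{lemma}\label{lem-fresh}
In $\cF_w$, the future at time $\tau_u$, marked by $x_u$ and $\infty$, is a copy of $\cF_w$ independent of the past.
\end{lemma}

\begin{proof}
Realize $\cF_w$ as in Lemma~\ref{lem-cut}(c). By (W4) and the translation invariance of $h^\IG$, we can apply that lemma at $x_u$ in place of $0$. The surface explored before $x_u$ determines the point $0$ and the line $\eta^L_0$. It therefore determines the piece explored between $0$ and $x_u$.
\end{proof}

Fix $(w_L,w_R)$ with $W>0$. Let $\cF'$ be a copy of $\cF_{w_R}$, and let $a$ be the point of its left boundary at distance $x\ge0$ from the origin. Modify $\cF'$ as follows.
\begin{itemize}
\item If $w_L=w(\theta)>w_*$, remove the part to the left of the flow line of angle $\theta$ from $a$.
\item If $w_L<w_*$, weld an independent copy of $\cG$ to the left boundary, from $a$ to $\infty$.
\item If $w_L=w_*$, do nothing.
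\end{itemize}
Keep $a$ as a marked point, and order the surface by its forest of left flow lines. Call the resulting law $M^L_x$. Define $M^R_y$ symmetrically, starting from $\cW(w_L,w_*)$. By Lemma~\ref{lem-cut}, both $M^L_0$ and $M^R_0$ are the law of $\cW(w_L,w_R)$.

\begin{proposition}\label{prop-markov}
The following statements and their mirror images hold.
\begin{enumerate}
\item[(a)] Given the past of $\cW(w_L,w_R)$ at time $\tau_u$, the future has law $M^L_x$ with $x=X_{\tau_u}$.
\item[(b)] Under $M^L_x$ with $x>0$, let $e$ be the time at which the curve reaches $a$. Up to time $e$, it traces the same decorated surface as the curve of $\cF'$. Given this surface, the future at time $e$ has law $M^R_y$ with $y=Y_e>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Couple $\cW=\cW(w_L,w_R)$ with $\cF=\cF_{w_R}$ as in Lemma~\ref{lem-cut}. Let $S$ and $\cF'$ be the past and future of $\cF$ when it hits $x_u$. They are independent by Lemma~\ref{lem-fresh}, which settles the case $w_L=w_*$.

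Suppose $w_L>w_*$. The flow line of angle $\theta$ from $0$ stays in $S$ until it meets $\eta^L_{x_u}$ at a point $a$. It crosses there and never crosses back \cite[Theorem 1.5]{IG1}. So $S$ determines the past of $\cW$, including the length $x$ of the arc from $x_u$ to $a$. After $a$, the line is the flow line of angle $\theta$ from $a$ in $\cF'$. The future of $\cW$ is the part of $\cF'$ on its right.

Suppose $w_L<w_*$. The line $\eta^L_{x_u}$ merges into the interface between $\cG$ and $\cF$, at a quantum distance from $0$ that is determined by $S$. It then follows the interface to the next cut point $a$ of $\cG$. The past of $\cW$ is the welding of $S$ with the part of $\cG$ before $a$. Since $\cG$ is Poissonian and independent of $(S,\cF')$, its part after $a$ is a fresh copy of $\cG$. The future of $\cW$ is the welding of this copy with $\cF'$.

(b) In both surfaces, the points visited before $e$ are those whose left flow lines merge into the boundary arc from the origin to $a$. They are visited in the same order. The modification does not affect this region: when $w_L>w_*$, the flow line of angle $\theta>-\pi/2$ from $a$ stays to the left of $\eta^R_a$. Also $Y_e>0$, since $a$ is a.s.\ not a cut point.

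Apply the mirror image of (a) to $\cF'$. Its future at time $e$ is an independent copy of $\cW(w_*,w_*)$, modified on the right at distance $y=Y_e$. The future under $M^L_x$ is this surface, further modified on the left at distance $0$.

The two modifications commute. Indeed, a cutting line has angle in $(-\pi/2,\pi/2)$, so it does not cross a welding interface on the opposite side. If there are two cutting lines, then $W>0$ says that the left one has the larger angle, so they do not cross each other. Performing the left modification first gives $M^R_y$.
\end{proof}

\section{Quantum wedges as matings of trees}\label{sec-wedge}

We now prove \eqref{eq-main}, first with unknown reflection vectors and then with the stated ones.

\subsection{One reflecting side}

In $\cF_w$ the left flow lines merge into the left boundary, and we regard them as continuing along it. Write $\ell=\ell^R$ and $\widetilde Z=L+e^{i\xi}Y$.

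\begin{proposition}\label{prop-one}
For each $w\in(0,2)$ there is a vector $v(w)$ with $\Im v(w)>0$ such that, in $\cF_w$,
\[
\widetilde Z=B+v(w)\,\ell
\]
is a reflected Brownian motion in the upper half-plane with local time $\ell$. We have $v(w_*)=e^{i\xi}$.
\end{proposition}

\begin{proof}
The last claim is Theorem A(a).

\medskip\noindent\textbf{Step 1: excursion intervals.}
By Lemma~\ref{lem-fresh} and (W3), the process $(\tau_u)$ is a $1/2$-stable subordinator. Call its jump intervals $(\tau_{b-},\tau_b)$ \emph{excursion intervals}. They cover almost all times. By continuity, $\eta'$ is at $x_b$ at both ends of such an interval. In between, the right boundary ends at $x_b$.

For rational $u,\delta>0$, let $\sigma_{u,\delta}$ be the time at which $\eta'$ passes the point of $\eta^L_{x_u}$ at distance $\delta$ from $x_u$. By (T),
\begin{equation}\label{eq-sigma}
L_{\sigma_{u,\delta}}=L_{\tau_u}-\delta,\qquad L\ge L_{\tau_u}-\delta\ \text{ on }[\tau_u,\sigma_{u,\delta}].
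\end{equation}
The future at $\tau_u$ is a copy of $\cW(w_*,w)$, and $\sigma_{u,\delta}$ is its time $\tau^L_\delta$. Apply the mirror image of Proposition~\ref{prop-markov} to this copy. After $\sigma_{u,\delta}$, the curve traces an independent copy of $\cW(w_*,w_*)$ until the time $e_{u,\delta}$ at which $Y$ reaches $0$. At that time the future is a fresh copy of $\cF_w$.

By Theorem A(a), $\widetilde Z$ is a Brownian motion on $[\sigma_{u,\delta},e_{u,\delta}]$, started above the real axis and stopped on hitting it. The process $\ell$ is constant on this interval and increases immediately afterwards. Thus $\sigma_{u,\delta}$ lies in an excursion interval whose right end is $e_{u,\delta}$.

\medskip\noindent\textbf{Step 2: the intervals $[\sigma_{u,\delta},e_{u,\delta}]$ cover the excursion intervals.}
Realize $\cF_w$ in $\bH$ as in Lemma~\ref{lem-cut}(c). Let $z\in\bH$ be a rational point visited at a time $t\in(\tau_{b-},\tau_b)$. By Lemma~\ref{lem-avoid}, some closed disk $U$ centered at $x_b$ is disjoint from $\eta^L_z$. Choose a rational $u<b$ with $\eta'([\tau_u,\tau_{b-}])\subset U$.

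The line $\eta^L_z$ merges with $\eta^L_{x_u}$ at a point outside $U$, at some distance $\delta_0>0$ from $x_u$. Take a rational $\delta<\delta_0$ so close to $\delta_0$ that the point at distance $\delta$ is also outside $U$. This point is passed before time $t$, and it is not passed during $[\tau_u,\tau_{b-}]$. Hence $\sigma_{u,\delta}\in(\tau_{b-},t)$. Such times $t$ are dense, which proves the claim.

\medskip\noindent\textbf{Step 3: the excursion measure.}
The paths of $\widetilde Z$ on the excursion intervals, modulo real translations and indexed by $b$, form a Poisson point process by Lemma~\ref{lem-fresh}. Let $n$ be its intensity. By Steps 1 and 2 and the strong Markov property, a path under $n$ evolves after each positive time as Brownian motion killed on the real axis.

By It\^o's classification of such entrance laws \cite{Ito}, the imaginary part under $n$ has the following form. It is a multiple of the It\^o excursion measure, plus killed Brownian motion started from a measure $j(dy)$ with $\int(y\wedge1)\,j(dy)<\infty$. Scaling forces $j(dy)=c\,y^{-2}dy$, and so $c=0$. Given the imaginary part, the increments of the real part are those of a Brownian motion. Hence $n$ is a positive multiple of the excursion measure of planar Brownian motion in the half-plane.

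Concatenating these excursions gives a Brownian motion $B$ and a constant $k>0$ such that $\Im\widetilde Z=\Im B+k\ell$. Moreover, $\Re(\widetilde Z-B)$ is constant on each excursion interval. The increments of $B$ on $[\tau_u,\tau_{u'}]$ are determined by the excursions in that interval.

\medskip\noindent\textbf{Step 4: the tangential push.}
For rational $u$, let $D_u=\Re(\widetilde Z-B)_{\tau_u}$. By Lemma~\ref{lem-fresh} and scaling, $D$ extends to a right-continuous strictly $1$-stable L\'evy process. It is therefore a symmetric Cauchy process, possibly zero, plus a drift.

The future at the end of an excursion interval is a fresh $\cF_w$. So the value of $\Re(\widetilde Z-B)$ on $(\tau_{b-},\tau_b]$ is $\lim_{u\downarrow b}D_u=D_b$. Thus $L_t$ is a continuous function of $t$ plus $D_{\ell_t}$.

Suppose $D$ had a negative jump at $b$. Then $L$ would jump down at $t_0=\tau_{b-}$. We could choose rational $u<b$ and $\delta$ with $L>L_{\tau_u}-\delta$ on $[\tau_u,t_0)$ and $L<L_{\tau_u}-\delta$ just after $t_0$. By \eqref{eq-sigma}, this forces $\sigma_{u,\delta}=t_0$. But $\sigma_{u,\delta}$ lies inside an excursion interval and $t_0$ does not.

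So the Cauchy part vanishes, and $D_u=k'u$ for a constant $k'$. Take $v(w)=k'+ik$.
\end{proof}

\subsection{Two reflecting sides}

The map $z\mapsto e^{i\xi}\bar z$ exchanges $X$ and $Y$. Accordingly, put
\[
v_R=v(w_R),\qquad v_L=e^{i\xi}\,\overline{v(w_L)} .
\]

\begin{proposition}\label{prop-two}
In $\cW(w_L,w_R)$, the process $Z$ is continuous and satisfies \eqref{eq-sk} with $Z_0=0$. At positive times it is at the vertex exactly when $\eta'$ is at a cut point of the wedge.
\end{proposition}

\begin{proof}
Start at $e_0=\tau_u$. By Propositions~\ref{prop-markov} and~\ref{prop-one}, $Z$ is a Brownian motion reflected along $v_R$ until the time $e_1$ at which $X=0$. By Proposition~\ref{prop-markov}(b), it is then reflected along $v_L$ until the time $e_2$ at which $Y=0$, and so on. All the $e_n$ belong to the bead containing $x_u$; we count a thick wedge as a single bead. The points $\eta'(e_n)$ advance alternately along the two sides of this bead. By continuity of $\eta'$, the limit of the $e_n$ is the end of the bead, which is $\infty$ in the thick case.

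So \eqref{eq-sk} holds on the interval $I_u$ from $\tau_u$ to the end of the bead, and $Z\ne0$ there. As $x_u$ tends to the first point of a bead, the region cut off by $\eta^L_{x_u}$ shrinks to that point, by scale invariance of $h^\IG$. Hence the $I_u$ with $u$ rational cover the open time intervals of all beads. Their union has full measure.

Make these predictable sets disjoint, and integrate $d(Z-v_L\ell^L-v_R\ell^R)$ over them. By L\'evy's characterization, the sum is a Brownian motion $B$. Put $N=B+v_L\ell^L+v_R\ell^R$. Then $Z-N$ is constant on the time interval of each bead, so $Z$ has a limit at each finite end of this interval. The limit is $0$, because $Z$ visits both sides of $\cC$ at times arbitrarily close to that end. This completes the thick case.

In the thin case, set $Z=0$ at the cut times. Then $Z_t=N_t-N_{g_t}$, where $g_t$ is the last cut time before $t$. Since $N_{g_t}=N_t$ at both ends of each bead, the processes $Z$ and $Z-N$ are continuous.

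Read $Z-N$ in the Poisson parameter $s$ of the beads. It is then a continuous L\'evy process, because it is constant across each bead. By (W3), it is self-similar of index $1/\alpha_0$, where $\alpha_0=1-2W/\gamma^2\in(0,1)$. A nonzero continuous L\'evy process can be self-similar only of index $1$ or $1/2$. Hence $Z=N$.
\end{proof}

\subsection{The reflection vectors}

The next two lemmas use thin wedges, that is, pairs with
\begin{equation}\label{eq-thin}
2<w_L+w_R<2+\gamma^2/2 .
\end{equation}
For every $w\in(0,2)$ there is a $w'\in(0,2)$ such that \eqref{eq-thin} holds for $(\widetilde w,w')$ whenever $\widetilde w$ is close to $w$.

\begin{lemma}\label{lem-angle}
We have $\arg v(w)=\pi w/2$ for all $w\in(0,2)$.
\end{lemma}

\begin{proof}
Assume \eqref{eq-thin}. Define $\alpha$ and $\Phi$ from the actual angles $\arg v(w_L)$ and $\arg v(w_R)$. The process $Z$ hits the vertex, so $\alpha>0$.

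During a bead, $\Phi(Z)$ is a nonnegative continuous local martingale that ends at $0$. So in the first bead in which it reaches $1$, it reaches $m>1$ with probability $1/m$. On the other hand, the beads are Poissonian with intensity $\cM(\gamma^2-W)$, and $\Phi$ is homogeneous of degree $\alpha$. By (W3), the same probability equals $m^{-\alpha_0/\alpha}$. Therefore $\alpha=\alpha_0$.

With $d(w)=\arg v(w)-\pi w/2$, this says that $d(w_L)+d(w_R)=0$ under \eqref{eq-thin}. So $d$ is locally constant, hence constant, hence zero.
\end{proof}

\begin{lemma}\label{lem-length}
We have $|v(w)|=1$ for all $w\in(0,2)$.
\end{lemma}

\begin{proof}
It suffices to show that $|v_L|=|v_R|$ under \eqref{eq-thin}. Then $|v|$ is locally constant, and $|v(w_*)|=1$.

Let $T$ be the end of the first bead of area greater than $1$. Set
\[
K=\Big\{(\lambda_L,\lambda_R)\in\R^2:\ \E\exp\big(-T\sin\xi+\lambda_L\ell^L_T+\lambda_R\ell^R_T\big)\le1\Big\}.
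\]
This set is convex. The triple $(T,\ell^L_T,\ell^R_T)$ depends only on the undecorated wedge, which is left-right symmetric. Hence $K$ is symmetric about the diagonal.

For a unit vector $\mathbf e$, consider the martingale $M_t=\exp(-\mathbf e\cdot B_t-t\sin\xi)$. Since $Z_T=0$,
\[
M_T=\exp\big(-T\sin\xi+(\mathbf e\cdot v_L)\,\ell^L_T+(\mathbf e\cdot v_R)\,\ell^R_T\big).
\]
Optional stopping gives $\E M_T\le1$. So $K$ contains the ellipse $\{(\mathbf e\cdot v_L,\mathbf e\cdot v_R):|\mathbf e|=1\}$. The ellipse is nondegenerate, because the angle from $v_L$ to $v_R$ is $\pi-\pi W/2\in(0,\pi)$.

We claim that $\E M_T=1$ for $\mathbf e=v_R/|v_R|$. Equivalently, $T<\infty$ a.s.\ under the tilted law, for which $B$ has drift $-2(\sin\xi)\,\mathbf e$. We have $\alpha\in(0,1)$, and
\[
\mathbf e\cdot\nabla\Phi(z)=\alpha|z|^{\alpha-1}\sin\big((1-\alpha)\arg z\big)\ge0\qquad\text{on }\cC\setminus\{0\}.
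\]
So under the tilted law, $\Phi(Z)$ is a nonnegative local supermartingale during each excursion from the vertex. It is therefore bounded during the excursion, and its quadratic variation is finite. That variation is a constant times $\int|Z_t|^{2\alpha-2}dt$, and the integrand is bounded below because $Z$ is bounded. Hence every excursion has finite duration.

Thus $Z$ visits the vertex at arbitrarily large times. From the vertex, an excursion longer than $1$ begins within unit time with positive probability. The strong Markov property now gives $T<\infty$, which proves the claim.

The expectation defining $K$ is strictly increasing in $\lambda_L$ and $\lambda_R$ where it is finite. So the point of the ellipse with $\mathbf e=v_R/|v_R|$ lies on $\partial K$. A supporting line of $K$ at this point must be tangent to the ellipse, and the tangent there is $\{\lambda_R=|v_R|\}$. Therefore $K\subset\{\lambda_R\le|v_R|\}$.

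The ellipse also contains a point with $\lambda_L=|v_L|$. By the symmetry of $K$, we get $|v_L|\le|v_R|$. Exchanging left and right gives equality.
\end{proof}

Proposition~\ref{prop-two} and these two lemmas prove \eqref{eq-main}. Together with Lemma~\ref{lem-cut}(c), Proposition~\ref{prop-one} gives the laws in Corollary~\ref{cor-half}.

As a check, cut $\cW(w_*,w_*)$ along the flow line of angle $\theta$. On the two sides of this line, the reflected coordinate is pushed by
\[
\frac{\sin\big((1-\gamma^2/4)(\pi/2\mp\theta)\big)}{\sin\xi}
\]
per unit of quantum length. The ratio and the sum of these two numbers are the formulas of \cite[Theorems 1.1 and 1.2]{ASY}.

\section{Quantum disks as matings of trees}\label{sec-disk}

In this section we deduce the laws in Theorems~\ref{thm-disk} and~\ref{thm-two} from the wedge case.

\subsection{Changing the singularity at infinity}

Fix $W>\gamma^2/2$, and put $q=W/\gamma-\gamma/2$ and $Q=\gamma/2+2/\gamma$. Embed the wedge or disk of weight $W$ in the strip $\cS=\R\times(0,\pi)$, with its origin at $-\infty$. Sample a root $x$ from the quantum length measure of one side, without normalizing this measure. Translate so that $\Re x=0$. Let $\mathbf Q_+$ be the resulting measure on fields for the wedge, and $\mathbf Q_-$ the one for the disk.

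Let $g$ be a deterministic conformal embedding of $\cS_+=\R_+\times(0,\pi)$ into $\cS$. Assume that it fixes $+\infty$ and sends the two horizontal rays into $\partial\cS$. For $r>0$, let $V=g(\cS_++r)$, and assume $x\notin\overline V$. Let $A_r$ be the average of $h\circ g+Q\log|g'|$ over $[r,r+i\pi]$.

\begin{lemma}\label{lem-tilt}
There is a constant $C$, depending only on $W$ and $\gamma$, such that $d\mathbf Q_-=C\,e^{-qA_r}\,d\mathbf Q_+$ on the $\sigma$-algebra generated by $h|_{\cS\setminus V}$.
\end{lemma}

\begin{proof}
Let $h_0$ be the Neumann GFF on $\cS$ with average zero on $[0,i\pi]$. Its covariance $G$ satisfies $G(z,+\infty)=2(\Re z)_+$.

Translate the wedge and the disk horizontally by a Lebesgue-distributed amount. Up to constant factors, their fields then have the laws of $h_0+m_\pm+c$. Here $m_+=q\Re z$ with $c$ sampled from $dc$, and $m_-=-q|\Re z|$ with $c$ sampled from $e^{-qc}dc$; see \cite[Section 2.3]{AHS24} and \cite[Section 2.3]{ASY}.

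By Girsanov's theorem, rooting at $x$ adds $\frac\gamma2G(\cdot,x)$ to the field. It also multiplies the measure by $e^{\frac\gamma2(m_\pm(x)+c)}$ and by a function of $x$ that is the same for both signs. By translation invariance, we may assume that $x$ and $V$ lie in $\{\Re z>0\}$.

Let $\vartheta$ be the image under $g$ of the uniform probability measure on $[r,r+i\pi]$. A bounded harmonic function on $V$ with Neumann conditions on $\partial\cS$ has $\vartheta$-average equal to its value at $+\infty$. By Schwarz reflection, $|g'|\to1$ at $+\infty$. The term $Q\log|g'|$ therefore averages to zero, and $A_r=(h,\vartheta)$. For the same reason,
\[
\int G(z,\cdot)\,d\vartheta=2(\Re z)_+\quad\text{for }z\notin V,\qquad\text{and so}\qquad \operatorname{Var}(h_0,\vartheta)=2\int\Re z\,d\vartheta .
\]

It follows that $e^{-q(h_0+m_+,\vartheta)}$ has mean one. Weighting by it changes the mean of the field outside $V$ from $m_+$ to $m_+-2q(\Re z)_+=m_-$. The remaining factor of $e^{-qA_r}$ is $e^{-qc}e^{-q\gamma\Re x}$. It turns $dc$ into $e^{-qc}dc$, and it turns $e^{\frac\gamma2m_+(x)}$ into $e^{\frac\gamma2m_-(x)}$.
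\end{proof}

\subsection{Two-pointed disks}

\begin{proof}[Proof of \eqref{eq-two}]
Root the surface on its right side, and decorate it by an independent field $h^\IG$. Let $D$ be the component of the interior of the future at the root that is adjacent to $+\infty$. Its boundary contains a ray of each side of $\cS$. Let $g$ be the restriction to $\cS_+$ of the conformal map $\cS\to D$ that fixes $+\infty$ and sends $0$ and $i\pi$ to the endpoints of these rays.

The map $g$ depends only on $h^\IG$, so Lemma~\ref{lem-tilt} applies conditionally on $h^\IG$. The past $S$ is determined by $h^\IG$ and $h|_{\cS\setminus V}$. The average $A_1$ is a function of the future, viewed as a marked quantum surface.

For the wedge, the distance $u$ from the origin to the root is Lebesgue distributed. Proposition~\ref{prop-markov}(a) therefore gives, for a.e.\ $u$,
\begin{equation}\label{eq-H}
\cM(W)\big[f(S);\ \ell^R_\zeta>u\big]=C\,\E\big[f(S)\,H(X_{\tau_u})\big],\qquad H(x):=M^L_x\big[e^{-qA_1}\big].
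\end{equation}
By scaling, this holds for every $u$.

Adding a constant $c$ to the field takes $M^L_x$ to $M^L_{xe^{\gamma c/2}}$ and adds $c$ to $A_1$. Hence $H(x)=H(1)\,x^{-2q/\gamma}=H(1)\,x^\alpha$. Taking $f=1$ and using (W2) shows that $0<H(1)<\infty$. Finally, $\Phi(x)=x^\alpha\sin\varphi_R$ for $x>0$.
\end{proof}

When the left side is standard, we can also condition on its length.

\begin{proposition}\label{prop-cond}
Let $w\in(0,2)$ with $W=2-w\ne\gamma^2/2$. Decorate $\cM(W)$ by a curve of type $(w_*,w)$, and condition the left boundary length to be $x$. Then $x+L+e^{i\xi}Y$ has law $\widehat P^\varphi_x$.
\end{proposition}

\begin{proof}
Let $P_u$ be the law of the past $S$ of $\cF_w$ at time $\tau_u$. We first show that under $\cM(W)$, on the event $\{\ell^R_\zeta>u\}$, the past $S$ and the future $F$ have joint law
\begin{equation}\label{eq-prod}
\mathbf 1_{\{\text{left length of }F\,>\,X(S)\}}\;P_u(dS)\,\cM(W)(dF),
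\end{equation}
where $X(S)=X_{\tau_u}$.

Suppose $W<\gamma^2/2$. The disk is $\cF_w$ stopped at a cut point chosen by Lebesgue measure in the Poisson parameter. The cut points of $\cF_w$ after $x_u$ are the cut points of its future at left distance greater than $X(S)$. Increments of the Poisson parameter can be recovered by counting small beads, so they are the same in both surfaces. Thus \eqref{eq-prod} follows from Lemma~\ref{lem-fresh}.

Suppose $W>\gamma^2/2$. Repeat the proof of \eqref{eq-H} with $A_r$ in place of $A_1$. Include as a further factor a function $f'(F)$ of the decoration of $F$ and of its field outside $V$. This replaces $C\,H(b)$ by
\[
C\,M^L_b\big[f'e^{-qA_r}\big].
\]
Here $M^L_b$ is the law of $\cF_w$ with a marked point at distance $b$ along its left side. Now apply Lemma~\ref{lem-tilt} to this wedge, rooted on the left. It shows that the last display equals $\cM(W)[f';\ \text{left length}>b]$ for a.e.\ $b$, and by scaling for all $b$. Letting $r\to\infty$ proves \eqref{eq-prod}.

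The left length of $F$ is $x'=x+L_{\tau_u}$, where $x$ is the left length of the whole disk. The condition $x'>X(S)$ says that $x+L$ stays positive up to time $\tau_u$. By (W2), $x'$ has density proportional to $(x')^{-\mu}$, where $\mu=2W/\gamma^2=(\pi-\varphi)/\xi$.

So the joint density of $(x,S)$ with respect to $dx\,P_u(dS)$ is proportional to $\mathbf 1_{E_u}(x')^{-\mu}$. Dividing by the density of $x$, which is the same constant times $x^{-\mu}$, gives \eqref{eq-doob}. As $u$ increases to the right boundary length, $\tau_u$ increases to $\zeta$.
\end{proof}

\subsection{The unit boundary length disk}

\begin{proof}[Proof of the law in Theorem~\ref{thm-disk}]
Take $\cM(2)$ with a loop of type $w$ rooted at one marked point, and stop the loop when it hits the other. Its left boundary is then an $\SLE_\kappa(w-2;-w)$ between the two points. By (W2), the length $x$ of this curve has density proportional to
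\[
x^{-2w/\gamma^2}\,x^{-2(2-w)/\gamma^2}=x^{-4/\gamma^2}.
\]
Given $x$, the future and the past are independent disks of weights $2-w$ and $w$, each with one side of length $x$. As in Lemma~\ref{lem-cut}(c), the future carries a curve of type $(w_*,w)$. The past, after reversal and reflection, carries a curve of type $(w_*,2-w)$.

If $w\notin\{w_*,2-w_*\}$, Proposition~\ref{prop-cond} shows that the two halves of $Z$ have laws $\widehat P^\varphi_x$ and $\widehat P^{\pi-\varphi}_x$. The total local time is the boundary length of the disk. By (W3) and (W5), conditioning it to be at least $1$ and rescaling gives the theorem.

For $w=w_*$ we use Theorem A(b). Under $\cM(2)$, the two boundary arcs have joint density proportional to $s^{-1-4/\gamma^2}$, where $s$ is their sum. Up to a constant, this is the mass of the unnormalized Brownian excursion measure in $\cC$ from $se^{i\xi}$ to $0$.

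Consider the piece of $Z$ that starts at the marked time and lasts for $u$ units of local time. Let $x$ and $x'$ be its endpoints. Both ends are first passage times of the second coordinate of the excursion. By the strong Markov property, this piece has law proportional to
\[
\mathbf 1_{E_u}\;x^{-1}(x')^{1-4/\gamma^2}\,dx\,dP^\xi_x .
\]
Here $x^{-1}$ is the boundary Poisson kernel, of degree $-2$, integrated over the length of the first arc. The other power is the Martin kernel at the vertex, of degree $-4/\gamma^2$, integrated over the remaining length.

Conditioning on $x$ gives \eqref{eq-doob} for $\varphi=\xi$. For paths stopped at $\tau_u$, time reversal takes $dx\,dP^\xi_x$ to $dx'\,dP^{\pi-\xi}_{x'}$. So conditioning on $x'$ and reading backwards gives \eqref{eq-doob} for $\varphi=\pi-\xi$. This identifies both halves for $w=w_*$. The case $w=2-w_*$ follows by reversing the loop.
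\end{proof}

\section{Recovering the surface}\label{sec-meas}

It remains to prove that $Z$ determines the curve-decorated surface. We start with Theorem~\ref{thm-wedge}.

Take two copies that are conditionally independent given $Z$. The beads correspond to the excursions of $Z$ from the vertex, so it is enough to compare one bead, or the whole wedge if it is thick. Embed the two copies as $(\bH,h,\eta')$ and $(\bH,\widetilde h,\widetilde\eta')$. We show that $\psi(\eta'(t))=\widetilde\eta'(t)$ defines a conformal automorphism of $\bH$.

\medskip\noindent\textbf{Step 1: $\psi$ is well defined and continuous on $\bH$.}
Call $s<t$ \emph{matched} if $X_s=X_t=\min_{[s,t]}X>0$, or if the same holds for $Y$. By (T), matched times are sent to the same point by $\eta'$, and also by $\widetilde\eta'$.

For the whole-plane curve, two times have the same image exactly when they are joined by a finite chain of the analogous matchings \cite[Section 8.2]{DMS}. Thus any two visits to a point are joined by a finite chain of visits with the following property. For consecutive visits $s,t$ in the chain and every $\varepsilon>0$, the sets $\eta'([s-\varepsilon,s+\varepsilon])$ and $\eta'([t-\varepsilon,t+\varepsilon])$ share a nontrivial flow line arc.

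This property involves only the segments of the curve near the point. These segments are locally determined by $h^\IG$ \cite[Lemma 2.4]{GMS}. By local absolute continuity, the property therefore holds for our curve at every point of $\bH$.

By (T), a typical point of a shared arc is visited at two matched times. Letting $\varepsilon\to0$ gives $\widetilde\eta'(s)=\widetilde\eta'(t)$. So $\psi:\bH\to\overline\bH$ is well defined, and it is continuous because both curves are. Exchanging the copies gives a map $\widetilde\psi$, with $\widetilde\psi(\psi(z))=z$ whenever $\psi(z)\in\bH$.

\medskip\noindent\textbf{Step 2: $\psi$ is holomorphic off countably many flow lines.}
Let $z=\eta'(t)\in\bH$. Then $X_t,Y_t>0$. By Proposition~\ref{prop-markov} and Step 2 of Proposition~\ref{prop-one}, each copy traces a piece of $\cW(w_*,w_*)$ during a neighborhood of $t$. By Theorem A(a), the corresponding decorated surface is a function of $Z$.

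Choose times $s_1<t<s_2$ in this neighborhood at which $\eta'$ visits rational points. Then $\psi$ is conformal on the interior of $\eta'([s_1,s_2])$. The boundary of this set lies on the flow lines from those two points.

Let $E\subset\bH$ be the relatively closed set of points near which $\psi$ is not holomorphic. We have shown that $E$ lies in the union of the flow lines from rational points. Within $\bH$, this union is covered by countably many points and compact $\SLE_\kappa$-type arcs. Since $\kappa<4$, each such arc has zero area and is removable for continuous functions in $W^{1,2}$ \cite{RS,JS}.

\medskip\noindent\textbf{Step 3: $E$ is empty.}
On $\bH\setminus E$, the map $\psi$ is holomorphic and nowhere locally constant. It is therefore open there, takes values in $\bH$, and is injective by Step 1. Hence $\int_{U\setminus E}|\psi'|^2<\infty$ for every disk $U$ with closure in $\bH$.

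If $E$ were nonempty, Baire's theorem would give such a disk $U$ for which $E\cap U$ is nonempty and lies in one of the arcs or points above. Removability and Weyl's lemma would then make $\psi$ holomorphic on $U$, a contradiction.

\medskip
So $\psi$ is holomorphic on $\bH$, and $\widetilde\psi$ is its inverse. It carries $\eta'$ to $\widetilde\eta'$, and hence carries the quantum area measure of $h$ to that of $\widetilde h$. The area measure determines the field \cite{BSS}, so the two curve-decorated surfaces agree. This completes the proof of Theorem~\ref{thm-wedge}. Corollary~\ref{cor-half} follows by (W1).

For disks, note first that the past of a wedge at time $\tau_u$ is determined by $Z|_{[0,\tau_u]}$. Indeed, it is determined by $Z$, and by Proposition~\ref{prop-markov}(a) it is conditionally independent of the rest of $Z$ given $Z|_{[0,\tau_u]}$.

By \eqref{eq-H}, the past of a two-pointed disk at time $\tau_u$ has a law absolutely continuous with respect to the past of the wedge. These pasts exhaust the disk, which completes the proof of Theorem~\ref{thm-two}.

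In Theorem~\ref{thm-disk} with $w\notin\{w_*,2-w_*\}$, consider the piece explored between two typical boundary points. By \eqref{eq-prod}, its law is absolutely continuous with respect to that of the past of $\cF_w$ at some time $\tau_u$. So it is determined by $Z$. These pieces exhaust the disk as the two points approach the root from either side. The remaining two values of $w$ are covered by Theorem A(b) and time reversal. \qed

\end{document}
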